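\documentclass[11pt]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,microtype}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title[Progression-free sets and two-sided translations]
{Progression-free sets in finite groups\\ and two-sided translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sabatini's bound
\[
 r_3(G) \, \leq \, C \, |G|\exp\left(
 -c\frac{(\log|G|)^{1/6}}{(\log\log|G|)^{1/3}}\right)
\]
for progression-free sets in an arbitrary finite group.
The original proof passes from abelian groups to groups of class $2$
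by extending Baer's trick to even order and applying a theorem of Mann.
We need neither. Instead we use that, in a group of class $2$, the maps
$x\mapsto axb$ with $a\equiv b$ modulo the centre commute with each other.
\end{abstract}

\maketitle

\section{Introduction}

Let $r_3(N)$ be the maximum size of a subset of $\{0,\ldots,N-1\}$ without
three distinct terms in arithmetic progression. Roth \cite{Rot53} showed that
$r_3(N)=o(N)$, while Behrend \cite{Beh46} found such sets of density
$\exp(-O(\sqrt{\log N}))$. Upper bounds for the density of the form
$\exp(-c(\log N)^\alpha)$ are due to Kelley and Meka \cite{KM23}.
The exponent was raised to $1/9$ by Bloom and Sisask \cite{BS23}, and then to
$1/6-o(1)$ by Raghavan \cite{Rag26}.

The same question can be asked in any group. A \emph{$k$-progression} is a
sequence $(x,xy,\ldots,xy^{k-1})$, and it is \emph{nontrivial} when its first
two terms differ. For a nonempty finite subset $S$ of a group, let $r_k(S)$ be
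the maximum size of a subset of $S$ that is \emph{$k$-progression-free}, that
is, contains no nontrivial $k$-progression. We write
\[
 \rho_k(S) \> := \> \frac{r_k(S)}{|S|},
 \qquad
 \rho_3(N) \> := \> \frac{r_3(N)}{N}.
\]

Roth-type theorems in nonabelian groups go back to Bergelson, McCutcheon and
Zhang \cite{BMZ97}; see also Solymosi \cite{Sol13}.
Sanders \cite[Theorem~1.4]{San17} obtained a bound for every finite group by
working in a coset of Pyber's large abelian subgroup \cite{Pyb97}.
Sabatini \cite{Sab26} recently used a much larger subgroup of class $2$ to
obtain the following estimate. Our purpose is to give a simpler proof of it.

\begin{theorem}[{Sabatini \cite[Theorem~1.3]{Sab26}}] \label{thm:main}
There are absolute constants $c,C>0$ such that, for all finite groups $G$ of
order at least $3$,
\[
 r_3(G) \> \leq \> C\,|G|\exp\left(
 -c\frac{(\log|G|)^{1/6}}{(\log\log|G|)^{1/3}}\right).
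\]
\end{theorem}

The main work in \cite{Sab26} towards Theorem~\ref{thm:main} is the passage from
abelian groups to groups of class $2$. This step is valid for progressions of
any length, and so is our proof of it.

\begin{theorem}[{Sabatini \cite[Theorem~1.1]{Sab26}}] \label{thm:transfer}
Let $k\geq3$ and $0<\alpha\leq1/2$. Suppose that, for some $c,C>0$, the bound
\[
 \rho_k(G) \> \leq \> C\exp\bigl(-c(\log|G|)^\alpha\bigr)
\]
holds for all finite abelian groups $G$. Then it holds, with other constants,
for all finite nilpotent groups of class at most $2$.
\end{theorem}

The difficulty is that a group $H$ of class $2$ may have only very small abelian
subgroups \cite{Ols78}. Sabatini overcomes this by extending Baer's trick
\cite{Bae38} to even order. He constructs a square root of the commutator on a
subgroup of $H$, proves that it is well defined and bimultiplicative, and uses it
to twist the multiplication. He then checks that the result is an abelian group
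with the same progressions, and bounds the index of the subgroup with Mann's
theorem on generators of $2$-groups \cite{Man71}.

We look for an abelian group among the \emph{two-sided} translations of $H$, and
find one at once: the maps
\[
 x\longmapsto axb, \qquad aZ(H)=bZ(H).
\]
The operation is composition, so there is no square root to choose and no group
law to construct. One identity shows that these maps commute, and a second shows
that evaluation at $1$ preserves progressions. The size of the orbit of $1$ is
then estimated by taking commutators with a maximal abelian subgroup, which
removes the need for Mann's theorem.

The commutativity is known in other contexts. For $a=b$ it is the semigroup law
$uvxvu=vuxuv$ for class $2$, associated with Mal'cev and with Neumann and Taylor
\cite{NT63}. In quandle theory it is Roszkowska's theorem that the core of a
group of class $2$ is medial; see \cite[Section~4]{SB25} and
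\cite[Section~7]{Ber21}. The description of an orbit as an abelian group modulo
a stabilizer is also standard there \cite{JPSZ15}. Our contribution is the use
of these facts in the present problem. The outer strategy, including the idea of
bounding the rank of an abelian group with the theorem of Ellenberg and Gijswijt
\cite{EG17}, is Sabatini's. Like him, we quote \cite{Rag26}, \cite{EG17} and
\cite{Sab22}. No result of \cite{Sab26} is assumed. We do not discuss the
reduction to nilpotent groups in \cite[Theorem~1.2]{Sab26}, which plays no part
in Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} contains an averaging lemma and the three quoted
results. Theorem~\ref{thm:transfer} is proved in Section~\ref{sec:class2}, and
Theorem~\ref{thm:main} in Section~\ref{sec:three}.

\vspace{0.2cm}\noindent
{\bfseries Notation.} We write $[a,b]=a^{-1}b^{-1}ab$, and $C_m$ for the cyclic
group of order $m$. Logarithms are natural unless a base is shown. The notation
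$f\ll g$ means $f\leq Cg$ for a constant $C$, which is absolute unless we say
otherwise.

\section{Preliminaries} \label{sec:prelim}

\subsection{Progression-free sets and averaging}

The usual averaging over cosets, as in \cite{San17}, applies equally to any
injection that preserves progressions.

\begin{lemma}[Averaging] \label{lem:average}
Let $k\geq3$, let $S$ be a nonempty finite subset of a group, and let $G$ be a
finite group. If an injection $\phi\colon S\to G$ maps every $k$-progression in
$S$ to a $k$-progression, then $\rho_k(G)\leq\rho_k(S)$. In particular, this
holds when $S$ is a subgroup of $G$.
\end{lemma}

\begin{proof}
Take a $k$-progression-free set $X\subseteq G$ of size $r_k(G)$. For each
$g\in G$ the set $gX$ is $k$-progression-free, and hence so is $\phi^{-1}(gX)$.
The mean size of $\phi^{-1}(gX)$ over $g\in G$ is $\rho_k(G)|S|$.
\end{proof}

Distinct elements $a,b$ of $C_2^r$ give the nontrivial progression
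$(a,b,a,\ldots)$, so
\begin{equation} \label{eq:two}
 \rho_k(C_2^r) \> = \> 2^{-r}.
\end{equation}
For $k=3$ we shall use two further estimates.

\begin{theorem}[{Raghavan \cite[Theorem~1.4]{Rag26}}] \label{thm:Rag}
There is $c>0$ such that, for all $N\geq3$,
\[
 \rho_3(N) \> \ll \>
 \exp\left(-c\left(\frac{\log N}{\log\log N}\right)^{1/6}\right).
\]
\end{theorem}

\begin{theorem}[Ellenberg--Gijswijt \cite{EG17}] \label{thm:EG}
For all primes $p$ and all $d\geq1$,
\[
 \rho_3(\F_p^d) \> \leq \> 3e^{-d/18}.
\]
\end{theorem}

To be precise, for odd $p$ the bound in \cite[Theorem~4]{EG17} is three times the
proportion of points of $\{0,\ldots,p-1\}^d$ with coordinate sum at most
$d(p-1)/3$. By Hoeffding's inequality \cite{Hoe63} this proportion is at most
$e^{-2d(1/2-1/3)^2}=e^{-d/18}$; compare \cite{Gij16}. The case $p=2$ follows
from \eqref{eq:two}.

\subsection{Large subgroups}

A group has \emph{class at most $2$} if its commutators are central. In such a
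group, $u\mapsto[u,b]$ is a homomorphism for each $b$.

\begin{theorem}[{Sabatini \cite[Theorem~1]{Sab22}}] \label{thm:large}
A finite group $G$ of order at least $3$ has a subgroup $H$ of class at most $2$
with
\[
 \log|H| \> \geq \> \frac{\log|G|}{32\log_2\log_2|G|}.
\]
\end{theorem}

\section{Two-sided translations in class $2$} \label{sec:class2}

Both theorems rest on the next statement, which recovers
\cite[Proposition~3.1]{Sab26} with the same constant.

\begin{proposition} \label{prop:class2}
Let $k\geq3$, and let $H$ be a finite group of class at most $2$ with
$\rho_k(H)\geq2^{-s}$. Then some finite abelian group $A$ satisfies
\[
 \rho_k(A) \> \geq \> 2^{-s},
 \qquad
 |A| \> \leq \> |H| \> \leq \> 4^{s^2}|A|.
\]
\end{proposition}

Fix $H$ as in the proposition, let $Z$ be its centre, and put
\[
 K \> = \> \{a^2z : a\in H,\ z\in Z\}.
\]

\begin{lemma} \label{lem:orbit}
There is an abelian group $A$ of order $|K|$ with $\rho_k(H)\leq\rho_k(A)$.
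\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of permutations $x\mapsto axb$ of $H$ with $aZ=bZ$.
It is closed under composition because $H/Z$ is abelian, so it is a group.
Take two of its elements, $T(x)=axb$ and $U(x)=uxv$. A commutator depends only on
the cosets of its entries modulo $Z$, so $[a,u]=[b,v]$. As this element is
central,
\[
 TU(x) \> = \> au\,x\,vb \> = \> ua\,[a,u]\,x\,vb
 \> = \> ua\,x\,vb\,[b,v] \> = \> ua\,x\,bv \> = \> UT(x).
\]
Thus $\Gamma$ is abelian. Moreover $a$ commutes with $b$, so for all $j\geq0$
\begin{equation} \label{eq:progression}
 UT^j(1) \> = \> u\,a^jb^j\,v \> = \> uv\,(v^{-1}ab\,v)^j .
\end{equation}
Let $\Gamma_1$ be the stabilizer of $1$, and let $A=\Gamma/\Gamma_1$.
Evaluation at $1$ is a bijection from $A$ to the orbit of $1$, which is $K$.
By \eqref{eq:progression} it maps progressions to progressions, and
Lemma~\ref{lem:average} applies.
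\end{proof}

To see that $K$ is large, we use the classical fact that a maximal abelian
subgroup is its own centralizer.

\begin{lemma} \label{lem:index}
We have $|H|\leq4^{s^2}|K|$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $H$, let $B$ be a maximal abelian subgroup of
$P$, and let $b_1,\ldots,b_r$ generate $B$, with $r$ minimal. Then $B$ contains
$C_2^r$, so $r\leq s$ by Lemma~\ref{lem:average} and \eqref{eq:two}.

By maximality $B=C_P(B)$, and in particular $B$ contains $[P,P]$. Therefore
\[
 P\longrightarrow B\times\cdots\times B,
 \qquad
 u\longmapsto\bigl([u,b_1],\ldots,[u,b_r]\bigr)
\]
is a homomorphism with kernel $B$. The target is abelian with $r^2$ generators,
so the image can also be generated by $r^2$ elements. Hence $P$ is generated by
$r^2+r\leq2s^2$ elements.

Finally, $K/Z$ is the subgroup of squares of the abelian group $H/Z$. So $H/K$ is
an elementary abelian $2$-group, and $P$ maps onto it. Its order is thus at most
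$2^{2s^2}$.
\end{proof}

Together, the two lemmas prove Proposition~\ref{prop:class2}.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Here implied constants may depend on $c$, $C$ and $\alpha$. Let $H$ be a finite
group of class at most $2$, define $s\geq2$ by $\rho_k(H)=4\cdot2^{-s}$, and take
$A$ from Proposition~\ref{prop:class2}. Since $\rho_k(A)\geq2^{-s}$, the
hypothesis gives $\log|A|\ll s^{1/\alpha}$. As $1/\alpha\geq2$,
\[
 \log|H| \> \leq \> \log|A|+s^2\log4 \> \ll \> s^{1/\alpha}.
\]
Thus $s\gg(\log|H|)^\alpha$, which is the required bound.
\end{proof}

\section{The bound for $k=3$} \label{sec:three}

\subsection{From intervals to abelian groups}

The next result is a form of \cite[Proposition~5.1]{Sab26}. Its proof uses the
same two ingredients: Theorem~\ref{thm:EG}, and the standard encoding of a box by
integers (see \cite[Chapter~5]{TV06}).

\begin{proposition} \label{prop:abelian}
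Let $A$ be an abelian group of order $N$, and let $s\geq2$. If
$\rho_3(A)\geq2^{-s}$, then $\rho_3(N)\geq2^{-24s}$.
\end{proposition}

\begin{proof}
We may suppose that $N>1$. By the invariant factor decomposition,
$A=\prod_{i=1}^d\Z/m_i\Z$, where some prime $p$ divides every $m_i$. Then $A$
contains $\F_p^d$, so Lemma~\ref{lem:average} and Theorem~\ref{thm:EG} give
$2^{-s}\leq3e^{-d/18}$. Hence $d\leq18(s\log2+\log3)\leq23s$.

Each integer in $\{0,\ldots,N-1\}$ is uniquely of the form
$\sum_i x_i\,m_1\cdots m_{i-1}$ with digits $0\leq x_i<m_i$. Let $S$ consist of
those with $x_i<m_i/2$ for all $i$, so that $|S|\geq2^{-d}N$. No carries occur
when two elements of $S$ are added, so an equation $x+z=2y$ in $S$ holds digit by
digit. Applying Lemma~\ref{lem:average} to the digit map $S\to A$, we get
\[
 2^{-s} \> \leq \> \rho_3(A) \> \leq \> \frac{r_3(S)}{|S|}
 \> \leq \> 2^d\rho_3(N) \> \leq \> 2^{23s}\rho_3(N). \qedhere
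\]
\end{proof}

\subsection{Arbitrary groups}

It remains to combine the estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By enlarging $C$ we may suppose that $\ell:=\log\log|G|\geq1$. Define $s\geq2$ by
$\rho_3(G)=4\cdot2^{-s}$. The subgroup $H$ of Theorem~\ref{thm:large} has
$\rho_3(H)\geq2^{-s}$ by Lemma~\ref{lem:average}. Propositions~\ref{prop:class2}
and~\ref{prop:abelian} now give a positive integer $N\leq|G|$ with
\[
 |H| \> \leq \> 4^{s^2}N,
 \qquad
 \rho_3(N) \> \geq \> 2^{-24s}.
\]
By Theorem~\ref{thm:Rag}, the second inequality forces $\log N\ll s^6\ell$ (this
is trivial if $N\leq2$). Therefore
\[
 \log|G| \> \ll \> \ell\log|H|
 \> \leq \> \ell\,(\log N+s^2\log4) \> \ll \> s^6\ell^2 .
\]
So $s\gg(\log|G|)^{1/6}\ell^{-1/3}$, and the theorem follows from
$r_3(G)=4|G|\,2^{-s}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bae38} R.~Baer, \emph{Groups with abelian central quotient group},
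Trans. Amer. Math. Soc. \textbf{44} (1938), 357--386.

\bibitem{Beh46} F.~A.~Behrend, \emph{On sets of integers which contain no three
terms in arithmetical progression}, Proc. Natl. Acad. Sci. USA \textbf{32}
(1946), 331--332.

\bibitem{BMZ97} V.~Bergelson, R.~McCutcheon and Q.~Zhang, \emph{A Roth theorem
for amenable groups}, Amer. J. Math. \textbf{119} (1997), 1173--1211.

\bibitem{Ber21} G.~M.~Bergman, \emph{On core quandles of groups}, Comm. Algebra
\textbf{49} (2021); \arxiv{2006.00641}.

\bibitem{BS23} T.~F.~Bloom and O.~Sisask, \emph{An improvement to the
Kelley--Meka bounds on three-term arithmetic progressions}, \arxiv{2309.02353}.

\bibitem{EG17} J.~S.~Ellenberg and D.~Gijswijt, \emph{On large subsets of
$\F_q^n$ with no three-term arithmetic progression}, Ann. of Math. (2)
\textbf{185} (2017), 339--343.

\bibitem{Gij16} D.~Gijswijt, \emph{Asymptotic upper bounds on progression-free
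sets in $\Z_p^n$}, \arxiv{1605.05492}.

\bibitem{Hoe63} W.~Hoeffding, \emph{Probability inequalities for sums of bounded
random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{JPSZ15} P.~Jedli\v{c}ka, A.~Pilitowska, D.~Stanovsk\'y and
A.~Zamojska-Dzienio, \emph{The structure of medial quandles}, J. Algebra
\textbf{443} (2015), 300--334.

\bibitem{KM23} Z.~Kelley and R.~Meka, \emph{Strong bounds for $3$-progressions},
Proc. 64th IEEE Symposium on Foundations of Computer Science (2023), 933--973.

\bibitem{Man71} A.~Mann, \emph{Generators of $2$-groups}, Israel J. Math.
\textbf{10} (1971), 158--159.

\bibitem{NT63} B.~H.~Neumann and T.~Taylor, \emph{Subsemigroups of nilpotent
groups}, Proc. Roy. Soc. London Ser. A \textbf{274} (1963), 1--4.

\bibitem{Ols78} A.~Yu.~Ol'shanskii, \emph{The number of generators and orders of
abelian subgroups of finite $p$-groups}, Math. Notes \textbf{23} (1978),
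183--185.

\bibitem{Pyb97} L.~Pyber, \emph{How abelian is a finite group?}, The Mathematics
of Paul Erd\H{o}s I, Algorithms Combin. \textbf{13}, Springer, 1997, 372--384.

\bibitem{Rag26} R.~Raghavan, \emph{Improved bounds for $3$-progressions},
\arxiv{2603.27045}.

\bibitem{Rot53} K.~F.~Roth, \emph{On certain sets of integers}, J. London Math.
Soc. \textbf{28} (1953), 104--109.

\bibitem{Sab22} L.~Sabatini, \emph{Nilpotent subgroups of class $2$ in finite
groups}, Proc. Amer. Math. Soc. \textbf{150} (2022); \arxiv{2107.13506}.

\bibitem{Sab26} L.~Sabatini, \emph{Progression-free sets in class $2$ and
arbitrary finite groups}, \arxiv{2611.14464}.

\bibitem{San17} T.~Sanders, \emph{Solving $xz=y^2$ in certain subsets of finite
groups}, Q. J. Math. \textbf{68} (2017), 243--273.

\bibitem{Sol13} J.~Solymosi, \emph{Roth-type theorems in finite groups}, European
J. Combin. \textbf{34} (2013); \arxiv{1201.3670}.

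\bibitem{SB25} F.~Spaggiari and M.~Bonatto, \emph{On core quandles},
\arxiv{2503.01790}.

\bibitem{TV06} T.~Tao and V.~H.~Vu, \emph{Additive Combinatorics}, Cambridge
University Press, 2006.

\end{thebibliography}

\end{document}
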